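\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tV}{\widetilde{V}}

\begin{document}
\title{Virtual free pro-$p$ products via Smith theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Th.~Weigel and
P.~A.~Zalesski\u\i\ that a finitely generated pro-$p$ group with a
freely decomposable open subgroup splits over a finite subgroup. The
pro-$p$ tree on which the group acts is constructed directly, and its
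edges are found by a dimension count from Smith theory. The
Herfort--Zalesski\u\i\ theorem on virtually free pro-$p$ groups, on
which the original proof depends, is not used and follows from the
same construction.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}
By a theorem of J-P.~Serre from 1965, a pro-$p$ group without torsion
is free as soon as one of its open subgroups is free (cf.
\cite{ser:coho}). For discrete groups, results of this kind come from
J.~R.~Stallings' theory of ends, which shows more generally that a
finitely generated virtual free product splits over a finite subgroup
(cf. \cite{stall}). The pro-$p$ counterpart of this splitting theorem
is due to Th.~Weigel and P.~A.~Zalesski\u\i\ (cf. \cite{wz}), and our
aim is to give a simpler proof of it.

\begin{thmA}
If some open subgroup of a finitely generated pro-$p$ group $G$ is a
free pro-$p$ product of two non-trivial groups, then $G$ has a finite
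subgroup $C$ such that either $G=G_1\amalg_C G_2$ with
$C\subsetneq G_1,G_2\subseteq G$, or $G$ is a pro-$p$ HNN-extension of
a subgroup $G_1$ with associated subgroup $C$.
\end{thmA}

Without torsion the subgroup $C$ disappears.

\begin{corB}
If, in addition, $G$ is torsion free, then $G$ itself is a free
pro-$p$ product of two non-trivial groups.
\end{corB}

As in \cite{wz}, both statements follow from a decomposition of $G$ as
a graph of groups.

\begin{thmC}
Let $G$ be a finitely generated pro-$p$ group, let $H=A\amalg B$ be an
open subgroup with $A,B\neq 1$, and let $U$ be the core of $H$ in $G$.
Then $G$ is the fundamental pro-$p$ group of a reduced finite graph of
pro-$p$ groups with at least one edge, whose vertex groups are
finitely generated subgroups of $G$ and whose edge groups embed in the
finite group $G/U$.
\end{thmC}

The proof in \cite{wz} writes $G$ as an inverse limit of virtually
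free pro-$p$ groups, decomposes each of them by the main theorem of
W.~Herfort and Zalesski\u\i\ \cite{hz}, bounds the resulting graphs of
groups, and passes to the limit. Most of the difficulty thus lies in
\cite{hz}. A shorter route to an action of a virtually free pro-$p$
group on a pro-$p$ tree was later found by Zalesski\u\i\ \cite{zal}. It
uses the structure of extensions of free pro-$p$ groups by a group of
order $p$ (cf. \cite{sch} for finite rank) and a version of A.~Weiss'
theorem on permutation lattices. The splitting theorems of \cite{cz}
for general actions on pro-$p$ trees rest again on \cite{hz}. For
torsion free groups there is a different approach by K.~Wingberg
\cite{win}, through direct decompositions of the augmentation ideal.

None of these results is used here, and neither is Serre's theorem. The
group $U$ acts on a pro-$p$ tree $T$, so $G$ acts on the product $X$ of
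$|G:U|$ copies of $T$. Smith theory for the action of $G/U$ on
$U\backslash X$ selects finitely many orbits of vertices of $X$ and
finitely many orbits of pairs of these vertices. By a dimension count
and Nakayama's lemma, they are the vertices and edges of a pro-$p$ tree
(cf. Thm.~\ref{thm:tree}). Apart from basic homological algebra we
quote only three standard facts on pro-$p$ trees and free pro-$p$
products, which are stated in \S\ref{ss:trees}. The theorem of Herfort
and Zalesski\u\i\ comes out as Corollary~\ref{cor:hz}.

The tools have a long history. The complex $X$ is Serre's construction
from \cite[\S 1.7]{ser:cohdis}; an algebraic analogue for profinite
groups of finite virtual cohomological dimension was developed by
P.~Symonds \cite{sym}. The argument of \S\ref{ss:smith} is a variant of
that of P.~A.~Smith and E.~E.~Floyd (cf. \cite{floyd}), close in spirit
to J.~P.~May's version for arbitrary finite $p$-groups \cite{may}.
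Applying Smith theory to $U\backslash X$ in order to control finite
subgroups goes back to K.~S.~Brown (cf. \cite[\S IX.13]{brown}). The
discrete analogue of Theorem~\ref{thm:tree} is a theorem of S.~Hensel
and D.~Kielak \cite[Thm.~4.1]{hk}. What is added here is the
observation that, for pro-$p$ groups, Smith theory produces the tree
itself.

\section{Preliminaries}
\label{s:prelim}
Subgroups are closed, and maps and actions are continuous. We put
$k=\F_p$ and write $k[[S]]$ for the free profinite $k$-vector space on
a profinite space $S$.

\subsection{Profinite modules}
\label{ss:modules}
Let $U$ be a pro-$p$ group. By a $U$-module we mean a profinite
$k[[U]]$-module $M$, and $M_U$ denotes its coinvariants. We recall
three elementary facts (cf. \cite[Ch.~5 and 6]{rz:prof} for the
background).

\begin{itemize}
\item[(M1)] If $M_U=0$, then $M=0$ (Nakayama's lemma). Hence a
homomorphism $M\to M'$ with $M'$ projective is an isomorphism whenever
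$M_U\to M'_U$ is one. Indeed, it is onto, so it splits, and its kernel
has zero coinvariants.
\item[(M2)] If $U$ acts on a profinite space $S$, freely outside a
closed invariant subset $S'$, then $k[[S]]/k[[S']]$ is projective.
Indeed, it is the inverse limit of the free modules $k[[O]]$, where
$O\subseteq S\setminus S'$ is invariant and clopen in $S$, and
projectivity is equivalent to the vanishing of $H_1(U,-)$, which
commutes with inverse limits.
\item[(M3)] For a map $f\colon S\to S'$ of profinite spaces, the kernel
of $k[[S]]\to k[[S']]$ is the closed span of the differences $b-a$ with
$f(a)=f(b)$. Dually, a continuous function $S\to k$ which is constant
on the fibres of $f$ factors through $S'$.
\end{itemize}

\begin{lem}
\label{lem:coinv}
Let $L$ be a chain complex of projective $U$-modules in degrees
$\geq 0$ such that $H_0(L_U)=0$.
\begin{itemize}
\item[(a)] One has $H_0(L)=0$, and $H_1(L)_U\to H_1(L_U)$ is an
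isomorphism.
\item[(b)] If $H_1(L)$ is projective and $H_n(L)=0$ for $n\geq 2$, then
$H_n(L_U)=0$ for $n\geq 2$.
\end{itemize}
\end{lem}

\begin{proof}
As $H_0(L)_U=H_0(L_U)$, (M1) gives $H_0(L)=0$. So
$\partial_1\colon L_1\to L_0$ is split surjective, and $L$ is the
direct sum of a contractible complex and the complex
$\cdots\to L_3\to L_2\to\ker\partial_1$. Now (a) follows from the right
exactness of coinvariants. In (b) the second complex is a projective
resolution of a projective module, and therefore splits.
\end{proof}

\subsection{Pro-$p$ trees and finite graphs of pro-$p$ groups}
\label{ss:trees}
Profinite spaces $V$ and $E$ with maps $o,t\colon E\to V$ form a
{\it pro-$p$ tree} if
\begin{equation}
\label{eq:tree}
0\longrightarrow k[[E]]\overset{\partial}{\longrightarrow}k[[V]]
\overset{\varepsilon}{\longrightarrow}k\longrightarrow 0
\end{equation}
is exact, where $\partial e=t(e)-o(e)$ and $\varepsilon(v)=1$. A
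pro-$p$ group is {\it $\amalg$-indecomposable} if it is not a free
pro-$p$ product of two non-trivial groups. We use the following
results.

\begin{itemize}
\item[(T1)] If a pro-$p$ group $G$ acts on a pro-$p$ tree with finite
quotient graph $\Gamma$, then $G$ is the fundamental pro-$p$ group of a
graph of pro-$p$ groups $(\G,\Gamma)$, where $\G(x)$ is the stabilizer
of a suitable preimage of $x\in\Gamma$ (cf. \cite[Prop.~3.10.4,
Thm.~6.6.1]{ribes}).
\item[(T2)] A group $U=U_1\amalg\cdots\amalg U_s\amalg F$, with $F$
free pro-$p$ of finite rank, acts on its {\it standard pro-$p$ tree}
$T$. Here $V(T)=U\sqcup\bigsqcup_i U/U_i$, the edges form finitely many
free orbits, and a non-trivial element of $U$ fixes at most one vertex
(cf. \cite[Ch.~4 and \S 6.3]{ribes}).
\item[(T3)] In a free pro-$p$ product of finitely many groups, a
finitely generated $\amalg$-indecomposable subgroup which is not
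isomorphic to $\Z_p$ is conjugate into one of the factors. This is a
special case of the Kurosh subgroup theorem (cf. \cite[Thm.~4.4]{hr}).
\end{itemize}

A finite graph of pro-$p$ groups is {\it reduced} if the group of each
edge with distinct ends is a proper subgroup of both adjacent vertex
groups. An edge violating this condition can be contracted, keeping the
larger vertex group, without changing the fundamental pro-$p$ group. So
after finitely many contractions the graph of groups in (T1) becomes
reduced.

\subsection{Simplicial profinite sets}
\label{ss:simp}
A {\it pair} $(Y,Z)$ consists of a simplicial profinite set $Y$ and a
closed simplicial subset $Z$. Its chain complex $C(Y,Z)$ has the terms
$k[[Y_n]]/k[[Z_n]]$, and its homology is denoted by $H_n(Y,Z)$. If a
pro-$p$ group $U$ acts on the pair, then
$C(Y,Z)_U=C(U\backslash Y,U\backslash Z)$. Since $C_n(Y,Z)$ is free on
the pointed profinite space $Y_n/Z_n$, one has {\it excision}: a map of
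pairs $(Y,Z)\to(Y',Z')$ which takes $Y\setminus Z$ bijectively onto
$Y'\setminus Z'$ induces an isomorphism of chain complexes.

We call $Y$ {\it finite-dimensional} if all simplices of sufficiently
large degree are degenerate. Then $H_n(Y,Z)=0$ for large $n$. The
property is inherited by closed simplicial subsets, quotients and
finite products. We call $Y$ {\it acyclic} if it has the homology of a
point. A profinite space is regarded as a constant simplicial profinite
set, and a pro-$p$ tree as an acyclic one-dimensional one.

\section{Virtual free pro-$p$ products}
\label{s:main}

\subsection{Actions of finite $p$-groups}
\label{ss:smith}
Let a finite $p$-group $P$ act on a pair $(Y,Z)$. For a subgroup $Q$ of
$P$ put $W_Q=N_P(Q)/Q$ and $Y^{>Q}=\bigcup_{R\supsetneq Q}Y^R$, and
define
\[
L_Q=C(Y^Q,\,Z^Q\cup Y^{>Q}),\qquad D_Q=(L_Q)_{W_Q}.
\]
Thus $L_Q$ records the simplices outside $Z$ whose stabilizer is
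exactly $Q$. By (M2), it is a complex of projective $W_Q$-modules.

For a $Q$-fixed element $a$ of a $P$-module put
$\tr_Q(a)=\sum_{gQ\in P/Q}ga$. The chain map
$\tr_Q\colon C(Y^Q,Z^Q)\to C(Y,Z)$ kills $Y^R$ for $R\supsetneq Q$,
because $p$ divides $|R:Q|$, and it is constant on $W_Q$-orbits. Hence
it factors through $D_Q$. Let $Q_1,\ldots,Q_r$ represent the conjugacy
classes of subgroups of $P$, with $|Q_1|\geq\cdots\geq|Q_r|$. Adding up
the traces one obtains a chain map
\[
\tau\colon D=D_{Q_1}\oplus\cdots\oplus D_{Q_r}\longrightarrow C(Y,Z).
\]

\begin{lem}
\label{lem:filt}
The map $\tau$ is injective. Its cokernel has a finite filtration by
subcomplexes whose factors are $|P:Q_j|-1$ copies of $D_{Q_j}$ for each
$j$.
\end{lem}

\begin{proof}
Put $Y(j)=Z\cup\bigcup_{i\leq j}P\cdot Y^{Q_i}$, so that $Y(0)=Z$ and
$Y(r)=Y$. Then $\tau$ maps $\bigoplus_{i\leq j}D_{Q_i}$ into
$C(Y(j),Z)$. Fix $j$ and write $Q=Q_j$. The simplices of
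$Y(j)\setminus Y(j-1)$ are those outside $Z$ whose stabilizer is
conjugate to $Q$. So excision, applied to
$P\times_{N_P(Q)}Y^Q\to Y(j)$, gives
\[
k[P/Q]\otimes_{k[W_Q]}L_Q\simeq C(Y(j),Y(j-1)),\qquad
gQ\otimes y\mapsto gy.
\]
On the $j$-th factors of the two filtrations, $\tau$ is therefore
obtained by applying the exact functor $-\otimes_{k[W_Q]}L_Q$ to the
embedding $k\to k[P/Q]$ which sends $1$ to the sum of all cosets. As
$W_Q$ is a $p$-group, the cokernel of this embedding has a composition
series with $|P:Q|-1$ trivial factors, and the functor turns each of
them into $D_Q$. The claim follows by the snake lemma.
\end{proof}

\begin{prop}
\label{prop:smith}
Suppose that $Y$ is finite-dimensional, that $H_1(Y,Z)$ is finite, and
that $H_n(Y,Z)=0$ for $n\neq 1$. Then
\begin{itemize}
\item[(a)] $\tau$ induces an injection $H_1(D)\to H_1(Y,Z)$;
\item[(b)] $H_0(D_Q)$ is finite for every subgroup $Q$ of $P$;
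\item[(c)] $\dim H_1(Y,Z)\leq\sum_j|P:Q_j|\cdot\dim H_1(D_{Q_j})$.
\end{itemize}
\end{prop}

\begin{proof}
Let $M$ be the cokernel of $\tau$. Lemma~\ref{lem:filt} gives exact
sequences
\[
H_{n+1}(M)\longrightarrow H_n(D)\longrightarrow H_n(Y,Z)
\longrightarrow H_n(M)
\]
and the inequalities
\begin{equation}
\label{eq:M}
\dim H_n(M)\leq\sum_j\,(|P:Q_j|-1)\cdot\dim H_n(D_{Q_j}).
\end{equation}
Hence $H_{n+1}(D)=0$ implies that $H_n(D)$ embeds in $H_n(Y,Z)$. Each
$D_Q$ is the chain complex of a finite-dimensional pair, so $H_n(D)=0$
for large $n$. Descending induction yields $H_n(D)=0$ for $n\geq 2$,
and then (a). By (a) and \eqref{eq:M}, $H_1(M)$ is finite. It maps onto
$H_0(D)$, and conjugate subgroups have isomorphic complexes $D_Q$,
whence (b). Finally, (c) follows from \eqref{eq:M} and the exact
sequence for $n=1$.
\end{proof}

\begin{lem}
\label{lem:lift}
Suppose that $H_0(D_Q)=0$ for all subgroups $Q$ of $P$. Then, for all
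$Q$, one has $H_0(Y^Q,Z^Q)=0$, and $H_1(Y^Q,Z^Q)\to H_1(D_Q)$ is onto.
\end{lem}

\begin{proof}
We use descending induction on $|Q|$. The kernel $J$ of
$C(Y^Q,Z^Q)\to L_Q$ is a quotient of
$\bigoplus_{R\supsetneq Q}C(Y^R,Z^R)$, so $H_0(J)=0$ by induction. Thus
$H_0(Y^Q,Z^Q)=H_0(L_Q)$, and $H_1(Y^Q,Z^Q)\to H_1(L_Q)$ is onto. Now
apply Lemma~\ref{lem:coinv}(a) to the complex $L_Q$ of $W_Q$-modules.
\end{proof}

\subsection{The construction of the tree}
\label{ss:construction}
In this subsection $G$ is a pro-$p$ group, and $U$ is an open normal
subgroup with the following property.
\begin{itemize}
\item[($*$)] One has $U=U_1\amalg\cdots\amalg U_s\amalg F$, where
$s\geq 0$, $U_i\neq 1$, and $F$ is free pro-$p$ of finite rank. Every
$G$-conjugate of a factor $U_i$ is a $U$-conjugate of some factor
$U_j$.
\end{itemize}
Let $T$ be the standard pro-$p$ tree of this decomposition.

\begin{lem}
\label{lem:X}
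The group $G$ acts on a finite-dimensional acyclic simplicial profinite
set $X$ with a $G$-invariant set of vertices $V_0\subsetneq X_0$, such
that $V_0\simeq\bigsqcup_i U/U_i$ as a $U$-space and $U$ acts freely on
$X\setminus V_0$.
\end{lem}

\begin{proof}
Put
\[
X_n=\{\,f\colon G\to T_n\mid f(ux)=uf(x)\text{ for }u\in U,\ x\in G\,\},
\qquad (gf)(x)=f(xg).
\]
Evaluation on a transversal of $U$ identifies $X$ with $T^{|G:U|}$. So
$X$ is finite-dimensional. It is acyclic by the K\"unneth formula,
which passes from the finite quotient graphs of $T$ to their inverse
limit.

An element $u\in U$ fixes $f$ if and only if $xux^{-1}$ fixes $f(x)$
for all $x\in G$. Let $v$ be a vertex of $T$ with stabilizer
$U_v\neq 1$. By ($*$) and (T2), for each $x\in G$ there is a unique
vertex $f_v(x)$ of $T$ with stabilizer $xU_vx^{-1}$. This defines a
vertex $f_v\in X_0$ which is fixed by $U_v$. Conversely, suppose that
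$1\neq u\in U$ fixes $f\in X_n$. As $U$ acts freely on the edges of
$T$, all values of $f$ are (degenerate) vertices. For $v=f(1)$ the
element $xux^{-1}$ fixes both $f(x)$ and $f_v(x)$, so $f=f_v$ by (T2).

Thus the $f_v$ and their degeneracies are exactly the simplices with
non-trivial stabilizer in $U$. The set $V_0$ of all $f_v$ is therefore
$G$-invariant, and the surjective $U$-map $X_0\to V(T)$,
$f\mapsto f(1)$, takes it bijectively onto the proper subset
$\bigsqcup_i U/U_i$.
\end{proof}

\begin{thm}
\label{thm:tree}
Let $U$ be an open normal subgroup of a pro-$p$ group $G$ satisfying
{\rm ($*$)}. Then $G$ acts on a pro-$p$ tree with finite quotient graph
in such a way that $U$ acts freely on the edges, and the non-trivial
vertex stabilizers in $U$ are the conjugates of the $U_i$.
\end{thm}

\begin{proof}
Let $X$ and $V_0$ be as in Lemma~\ref{lem:X}, and put $P=G/U$ and
$Y=U\backslash X$.

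\smallskip\noindent
{\bf Step 1: The vertices.} Let $V$ be the union of $V_0$ and finitely
many further $G$-orbits of vertices of $X$, at least one. Put
\[
Z=U\backslash V,\qquad K=\ker(\varepsilon\colon k[[V]]\to k).
\]
As a $U$-space, $V$ is the disjoint union of $V(T)$ and finitely many
copies of $U$. By \eqref{eq:tree} for $T$, the $U$-module $K$ contains
the free module $k[[E(T)]]$ with free quotient, and both have finite
rank. So $K$ is a free $U$-module of finite rank. Since $X$ is acyclic,
the boundary map identifies $H_1(X,V)$ with $K$, and $H_n(X,V)=0$ for
$n\neq 1$. By (M2), $C(X,V)$ is a complex of projective $U$-modules.
Lemma~\ref{lem:coinv} now gives
\begin{equation}
\label{eq:HY}
H_1(Y,Z)=K_U\ \text{ as $P$-modules},\qquad
H_n(Y,Z)=0\ \text{ for $n\neq 1$}.
\end{equation}
Hence Proposition~\ref{prop:smith} applies to $(Y,Z)$, for any such
choice of $V$.

In particular, each $H_0(D_Q)$ is finite, and so it is spanned by the
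classes of finitely many vertices of $Y^Q$. We add to $V$ the
$G$-orbits lying over these vertices, for all $Q$. This replaces each
$D_Q$ by a quotient complex in which the chosen vertices vanish. We may
thus assume that $H_0(D_Q)=0$ for all $Q$, so that Lemma~\ref{lem:lift}
applies as well.

\smallskip\noindent
{\bf Step 2: The candidates for edges.} Let $Q$ be a subgroup of $P$.
Call $(v,w)\in V\times V$ a {\it $Q$-pair} if some subgroup of $G$
which maps isomorphically onto $Q$ fixes both $v$ and $w$. The
{\it class} of the pair is the image of $w-v$ in $K_U$; it is fixed by
$Q$. We claim that
\begin{equation}
\label{eq:span}
\text{the image of $H_1(Y^Q,Z^Q)$ in $K_U$ lies in the span of the
classes of $Q$-pairs.}
\end{equation}

Let $\Sigma$ be the profinite space of homomorphisms
$\sigma\colon Q\to G$ which lift the inclusion $Q\to P$, with $U$
acting by conjugation. Consider the pair
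\[
\tX=\{\,(\sigma,x)\in\Sigma\times X\mid \sigma(Q)\text{ fixes }x\,\},
\qquad \tV=\tX\cap(\Sigma\times V).
\]
The diagonal action of $U$ is free on $\tX\setminus\tV$. If
$x\in X\setminus V$ and $Q$ fixes the orbit $Ux$, then, as $U_x=1$,
every element of $Q$ has exactly one preimage in $G$ fixing $x$. So
there is exactly one $\sigma$ with $(\sigma,x)\in\tX$, and excision
gives
\[
C(\tX,\tV)_U=C(Y^Q,Z^Q).
\]
By Lemma~\ref{lem:lift} one has $H_0(Y^Q,Z^Q)=0$. Hence, by (M2) and
Lemma~\ref{lem:coinv}(a), every element of $H_1(Y^Q,Z^Q)$ comes from a
$1$-chain $c$ of $\tX$ with $\partial c\in k[[\tV]]$. Its image in
$K_U$ is represented by the projection of $\partial c$ to $k[[V]]$. The
two ends of a $1$-simplex of $\tX$ have the same coordinate $\sigma$,
so $\partial c$ lies in the kernel of $k[[\tV]]\to k[[\Sigma]]$. By
(M3), this kernel is the closed span of the differences
$(\sigma,w)-(\sigma,v)$ of elements of $\tV$, and each such $(v,w)$ is
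a $Q$-pair. As $K_U$ is finite, \eqref{eq:span} follows.

\smallskip\noindent
{\bf Step 3: The edges.} For each $j$ choose a basis of $H_1(D_{Q_j})$,
lift it to $H_1(Y^{Q_j},Z^{Q_j})$ by Lemma~\ref{lem:lift}, and map it
to $K_U$. Let $a_1,\ldots,a_m$ be the list of all elements so obtained,
and let $R_i$ be the subgroup $Q_j$ from which $a_i$ arises. By
Proposition~\ref{prop:smith}(a) and (c),
\begin{gather}
\tr_{R_1}(a_1),\ldots,\tr_{R_m}(a_m)\ \text{ are linearly independent},
\label{eq:indep}\\
\dim K_U\leq |P:R_1|+\cdots+|P:R_m|.
\label{eq:count}
\end{gather}
By \eqref{eq:span}, $a_i$ is a linear combination of classes of
$R_i$-pairs. At least one of these classes has its trace outside the
span of the $\tr_{R_l}(a_l)$, $l\neq i$, and replacing $a_i$ by that
class preserves \eqref{eq:indep}. Doing so for $i=1,\ldots,m$ in turn,
we may assume that each $a_i$ is the class of an $R_i$-pair
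$(v_i,w_i)$. Let $C_i\subseteq G$ fix $v_i$ and $w_i$ and map
isomorphically onto $R_i$. Define
\[
E=G/C_1\sqcup\cdots\sqcup G/C_m,\qquad
o(gC_i)=gv_i,\qquad t(gC_i)=gw_i.
\]

\smallskip\noindent
{\bf Step 4: The graph $(V,E)$ is a pro-$p$ tree.} On $U$-coinvariants,
$\partial\colon k[[E]]\to K$ induces the map of $P$-modules
\[
\partial_U\colon k[P/R_1]\oplus\cdots\oplus k[P/R_m]\longrightarrow K_U,
\qquad gR_i\mapsto ga_i.
\]
The $P$-fixed vectors of the $i$-th summand are the multiples of the
sum of all cosets, and this sum is sent to $\tr_{R_i}(a_i)$. By
\eqref{eq:indep}, the kernel of $\partial_U$ contains no non-zero fixed
vector. Since $P$ is a $p$-group, the kernel is zero. By
\eqref{eq:count}, $\partial_U$ is then bijective. As $K$ is a free
$U$-module, (M1) shows that $\partial\colon k[[E]]\to K$ is bijective,
i.e., that \eqref{eq:tree} is exact.

By construction $G$ has finitely many orbits on $V$ and on $E$. The
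action of $U$ on $E$ is free because $U\cap C_i=1$, and its vertex
stabilizers are given by Lemma~\ref{lem:X}.
\end{proof}

The case $s=0$ is the main result of \cite{hz}.

\begin{cor}[Herfort--Zalesski\u\i]
\label{cor:hz}
A finitely generated pro-$p$ group $G$ with an open free pro-$p$
subgroup $H$ is the fundamental pro-$p$ group of a finite graph of
$p$-groups of order at most $|G:H|$.
\end{cor}

\begin{proof}
The core of $H$ is free pro-$p$ of finite rank, so
Theorem~\ref{thm:tree} applies to it with $s=0$. The stabilizers in $G$
are finite. They meet the torsion free group $H$ trivially, and so have
order at most $|G:H|$. Now use (T1).
\end{proof}

\subsection{The splitting theorems}
\label{ss:split}

\begin{proof}[Proof of Theorem C]
The open subgroup $U$ is finitely generated, and the minimal number of
generators is additive on free pro-$p$ products. Hence
$U=U_1\amalg\cdots\amalg U_s\amalg F$, where $F$ is free of finite rank
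and the $U_i$ are non-trivial, finitely generated,
$\amalg$-indecomposable and not isomorphic to $\Z_p$. In particular, no
$U_i$ embeds in a free pro-$p$ group.

Let $\mathcal S$ be the set of $U$-conjugates of the $U_i$, and let
$S\in\mathcal S$ and $g\in G$. By (T3) there are $S',S''\in\mathcal S$
with $gSg^{-1}\subseteq S'$ and $g^{-1}S'g\subseteq S''$. Then
$S\subseteq S''$, so $S=S''$ by (T2), and thus $gSg^{-1}=S'$. This
proves ($*$), and $G$ acts on a pro-$p$ tree as in
Theorem~\ref{thm:tree}. The edge stabilizers embed in $G/U$. A vertex
stabilizer has an open subgroup which is trivial or lies in
$\mathcal S$, so it is finitely generated.

Suppose that $G$ fixes a vertex. Then $U=1$ or $U\in\mathcal S$. In
both cases (T3) shows that $U$ is conjugate in $H$ into $A$ or $B$, say
into $A$. By (T2) for $H=A\amalg B$, one has $A\cap hAh^{-1}=1$ for all
$h\in H\setminus A$. As $U$ is normal, this forces $U=1$. But then $H$
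is a finite $p$-group in which the proper subgroup $A$ is its own
normalizer, which is impossible.

By (T1), $G$ is the fundamental pro-$p$ group of a finite graph of
groups $(\G,\Gamma)$ made of vertex and edge stabilizers, and we may
contract edges until it is reduced. No vertex group equals $G$, so at
least one edge remains.
\end{proof}

\begin{proof}[Proof of Theorem A and Corollary B]
Take $(\G,\Gamma)$ as in Theorem~C, choose an edge $e$, and put
$C=\G(e)$. If $\Gamma\setminus\{e\}$ is connected, the presentation of
the fundamental pro-$p$ group exhibits $G$ as an HNN-extension over $C$
of the image $G_1$ of the fundamental pro-$p$ group of
$(\G,\Gamma\setminus\{e\})$. Otherwise it gives $G=G_1\amalg_C G_2$,
where $G_1$ and $G_2$ are the images of the fundamental pro-$p$ groups
of the two components. In this case $e$ is not a loop, so
$C\neq G_1,G_2$ because $(\G,\Gamma)$ is reduced. This proves
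Theorem~A.

If $G$ is torsion free, then $C=1$. So either $G=G_1\amalg G_2$ with
non-trivial factors, or $G=G_1\amalg\Z_p$. In the second case
$G_1\neq 1$, since the open subgroups of $\Z_p$ are
$\amalg$-indecomposable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in
Mathematics, vol.~87, Springer-Verlag, New York, 1982.

\bibitem{cz}
Z.~Chatzidakis and P.~A. Zalesskii, \emph{Pro-$p$ groups acting on
trees with finitely many maximal vertex stabilizers up to conjugation},
arXiv:2007.06867.

\bibitem{floyd}
E.~E. Floyd, \emph{On periodic maps and the Euler characteristics of
associated spaces}, Trans. Amer. Math. Soc. \textbf{72} (1952),
138--147.

\bibitem{hk}
S.~Hensel and D.~Kielak, \emph{Nielsen realisation by gluing: limit
groups and free products}, arXiv:1601.02187.

\bibitem{hr}
W.~Herfort and L.~Ribes, \emph{Subgroups of free pro-$p$-products},
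Math. Proc. Cambridge Philos. Soc. \textbf{101} (1987), no.~2,
197--206.

\bibitem{hz}
W.~Herfort and P.~A. Zalesskii, \emph{Virtually free pro-$p$ groups},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{118} (2013), 193--211.

\bibitem{may}
J.~P. May, \emph{A generalization of Smith theory}, Proc. Amer. Math.
Soc. \textbf{101} (1987), no.~4, 728--730.

\bibitem{ribes}
L.~Ribes, \emph{Profinite graphs and groups}, Ergebnisse der Mathematik
und ihrer Grenzgebiete (3), vol.~66, Springer, Cham, 2017.

\bibitem{rz:prof}
L.~Ribes and P.~A. Zalesskii, \emph{Profinite groups}, Ergebnisse der
Mathematik und ihrer Grenzgebiete (3), vol.~40, Springer-Verlag,
Berlin, 2000.

\bibitem{sch}
C.~Scheiderer, \emph{The structure of some virtually free pro-$p$
groups}, Proc. Amer. Math. Soc. \textbf{127} (1999), 695--700.

\bibitem{ser:coho}
J-P. Serre, \emph{Sur la dimension cohomologique des groupes profinis},
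Topology \textbf{3} (1965), 413--420.

\bibitem{ser:cohdis}
J-P. Serre, \emph{Cohomologie des groupes discrets}, Prospects in
mathematics, Ann. of Math. Studies, no.~70, Princeton Univ. Press,
Princeton, N.J., 1971, pp.~77--169.

\bibitem{stall}
J.~R. Stallings, \emph{Group theory and three-dimensional manifolds},
Yale Mathematical Monographs, vol.~4, Yale University Press, New Haven,
1971.

\bibitem{sym}
P.~Symonds, \emph{Permutation complexes for profinite groups}, Comment.
Math. Helv. \textbf{82} (2007), no.~1, 1--37.

\bibitem{wz}
Th.~Weigel and P.~A. Zalesski\u\i, \emph{Virtually free pro-$p$
products}, arXiv:1305.4887.

\bibitem{win}
K.~Wingberg, \emph{On the theory of ends of a pro-$p$ group},
arXiv:1305.0634.

\bibitem{zal}
P.~A. Zalesskii, \emph{Infinitely generated virtually free pro-$p$
groups and $p$-adic representations}, arXiv:1810.00638.

\end{thebibliography}
\end{document}
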